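# Model Checking Linear-time Temporal Logic with Team Semantics: A Short Proof of Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtema, Hofmann, Finkbeiner, Kontinen and Yang proved that model checking of linear temporal logic with team semantics (TeamLTL) is $\Sigma^0_1$-hard in the presence of inclusion atoms and Boolean disjunction. They also proved $\Sigma^1_1$-hardness when a universal subteam quantifier is added. We obtain both results from one short reduction from the recurring tiling problem. The reduction uses none of the three extensions. It therefore shows that model checking is $\Sigma^1_1$-hard for TeamLTL itself, whose decidability had been left open.

## 1 Introduction

An LTL specification [10] describes the executions of a system one at a time. Many requirements, notably in information flow security, compare several executions and are thus properties of sets of traces. These are known as *hyperproperties* [2]. HyperLTL [1] and HyperQPTL [11] express them by naming traces with quantified variables.

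TeamLTL [7] keeps the syntax of LTL and evaluates formulae on a set of traces, called a *team*. All traces advance together, and a disjunction divides the team into two parts. For example, $\mathsf F p$ asks for one moment at which every trace carries $p$. The formula $\mathsf F p\lor\mathsf F p$ asks for two moments such that every trace carries $p$ at one of them.

Without disjunction, TeamLTL model checking is in PSPACE [7]. With Boolean negation, it is equivalent to third-order arithmetic [9]. Between these extremes, Virtema et al. [14] showed that inclusion atoms $\subseteq$ and Boolean disjunction $⩔$ already make the problem undecidable. The case of TeamLTL without extensions is listed as open in [7, 8, 14], and we know of no earlier solution.

**Our contribution.** We give a simpler proof of the undecidability theorem of [14], in the stronger form shown in Table 1. The original proof represents the counters of a three-counter machine by numbers of distinct trace suffixes. Suffixes can merge, so that proof relies on the undecidability of recurrence for lossy machines. It also simulates a non-empty split with inclusion atoms. For $\Sigma^1_1$-hardness, a second encoding uses the subteam quantifier $\mathsf A$ to prevent merging.

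Our proof needs no counting, no lossiness and no way of expressing non-emptiness. The team has one trace for each way of placing one tile on one cell of the grid, and a disjunction divides these traces into *kept* and *discarded* ones. We require that no two kept traces conflict, and that no cell has all of its traces discarded. Both conditions only forbid combinations of traces, so a downward closed logic can express them.

In a separate section we give a direct proof of the complementary result of [14], the decidability of the left-flat fragment.

| Logic | Problem | In [14] | Here |
|---|---|---|---|
| TeamLTL | model checking | open | $\Sigma^1_1$-hard (Thm. 3) |
| TeamLTL$(\subseteq,⩔)$ | model checking | $\Sigma^0_1$-hard | $\Sigma^1_1$-hard (Cor. 4) |
| TeamLTL$(\subseteq,⩔,\mathsf A)$ | model checking | $\Sigma^1_1$-hard | $\Sigma^1_1$-hard (Cor. 4) |
| TeamLTL$(\subseteq,⩔)$ | satisfiability | $\Sigma^0_1$-hard | $\Sigma^1_1$-hard, even without $⩔$ (Cor. 5) |
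| left-flat TeamLTL$(⩔,\mathsf A^1)$ | model checking | in EXPSPACE | in EXPSPACE (Thm. 7) |

*Table 1: Complexity results.*

**Related work.** The closest work is [14], where an outermost disjunction likewise guesses the witness. Recurring tilings are due to Harel [6]. Fortin et al. [3] applied them to HyperLTL satisfiability, and they too encode a grid coordinate by the time of a marker. Our way of saying that one of several traces is absent adapts the clause gadget in the PSPACE-hardness proof of Krebs et al. [7, 8] for finite teams. The selection operator $\hookrightarrow$ is a standard device in team semantics; see, e.g., [4]. The step we add is to nest two selections under $\mathsf G$, which imposes such finite constraints at every cell of an infinite grid. Gutsfeld et al. [5] prove high undecidability for an asynchronous team logic, using counter machines and quantification over the relative speeds of traces.

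## 2 Basics of TeamLTL

Formulae over a set $\mathrm{AP}$ of propositions are given by
$$\varphi ::= p\mid\neg p\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\varphi\,\mathsf W\,\varphi .$$
We abbreviate $\top:=p\lor\neg p$, $\bot:=p\land\neg p$, $\mathsf F\varphi:=\top\,\mathsf U\,\varphi$ and $\mathsf G\varphi:=\varphi\,\mathsf W\,\bot$. An empty conjunction is $\top$.

A *trace* is a sequence $t\in(2^{\mathrm{AP}})^\omega$. It *carries* $p$ at time $i$ if $p\in t[i]$. We write $(t,i)\models\varphi$ for ordinary LTL satisfaction. For a set $T$ of traces and $i\in\mathbb N$, the relation $(T,i)\models\varphi$ is defined as follows.

- $p$ holds if every $t\in T$ carries $p$ at time $i$, and $\neg p$ holds if none does.
- $\varphi\land\psi$ holds if both conjuncts hold.
- $\varphi\lor\psi$ holds if $T=T_1\cup T_2$ for some $T_1,T_2$ with $(T_1,i)\models\varphi$ and $(T_2,i)\models\psi$.
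- $\mathsf X\varphi$ holds if $(T,i+1)\models\varphi$.
- $\varphi\,\mathsf U\,\psi$ holds if there is $n\ge i$ such that $(T,n)\models\psi$ and $(T,j)\models\varphi$ whenever $i\le j<n$.
- $\varphi\,\mathsf W\,\psi$ holds if $\varphi\,\mathsf U\,\psi$ holds or $(T,j)\models\varphi$ for all $j\ge i$.

By induction on formulae, the empty team satisfies every formula, and every formula is *downward closed*: $(T,i)\models\varphi$ and $S\subseteq T$ imply $(S,i)\models\varphi$. (For $\lor$, intersect both parts with $S$.) The derived operators $\mathsf F\varphi$ and $\mathsf G\varphi$ say that $(T,j)\models\varphi$ for some, respectively all, $j\ge i$.

We list extensions of TeamLTL in parentheses. The following ones occur in [14]; none is used in the proof of Theorem 3.

- $\varphi\mathbin{⩔}\psi$ holds if $(T,i)\models\varphi$ or $(T,i)\models\psi$.
- $\mathsf A\varphi$ holds if $(S,i)\models\varphi$ for all $S\subseteq T$.
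- $\mathsf A^1\varphi$ holds if $(\{t\},i)\models\varphi$ for all $t\in T$.
- For tuples of LTL formulae, $\vec\alpha\subseteq\vec\beta$ holds if every vector of truth values taken by $\vec\alpha$ on a trace of $T$ at time $i$ is also taken by $\vec\beta$ on a trace of $T$ at time $i$.

Let $\alpha$ be a disjunction of formulae of the form $\mathsf X^m p$ with $m\geq 0$. Let $\bar\alpha$ be the conjunction of the corresponding formulae $\mathsf X^m\neg p$, and put
$$\alpha\hookrightarrow\psi\;:=\;\bar\alpha\lor\psi .$$

**Lemma 1.** *Let $\psi$ be a TeamLTL formula and $T_\alpha=\{t\in T\mid (t,i)\models\alpha\}$. Then $(T,i)\models\alpha\hookrightarrow\psi$ if and only if $(T_\alpha,i)\models\psi$.*

*Proof.* A subset of $T$ satisfies $\bar\alpha$ at time $i$ exactly when it is disjoint from $T_\alpha$. So in any split witnessing $\bar\alpha\lor\psi$ the second part contains $T_\alpha$, and downward closure applies. For the converse, split $T$ into $T\setminus T_\alpha$ and $T_\alpha$. ∎

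## 3 Undecidability of TeamLTL

A *Kripke structure* $\mathrm K=(W,R,\eta,w_0)$ has finitely many states $W$, transitions $R\subseteq W^2$, a labelling $\eta\colon W\to2^{\mathrm{AP}}$ and an initial state $w_0$. The label sequences of its infinite paths from $w_0$ form the set $\mathrm{Traces}(\mathrm K)$.

**Definition 2.** *Model checking* asks, given $\mathrm K$ and $\varphi$, whether $(\mathrm{Traces}(\mathrm K),0)\models\varphi$. *Satisfiability* asks, given $\varphi$, whether $(T,0)\models\varphi$ for some non-empty $T$.

An instance of the *recurring tiling problem* consists of tiles $D=\{0,\dots,k-1\}$, where $k\ge1$, and relations $H,V\subseteq D^2$. A *tiling* is a map $f\colon\mathbb N^2\to D$ such that for all $x,y$,
$$(f(x,y),f(x+1,y))\in H\quad\text{and}\quad(f(x,y),f(x,y+1))\in V .$$
It is *recurring* if $f(0,y)=0$ for infinitely many $y$. Deciding whether a recurring tiling exists is $\Sigma^1_1$-complete [6]. This is the only external result used in this section.

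**Theorem 3.** *Model checking for TeamLTL is $\Sigma^1_1$-hard.*

*Proof.* From $(D,H,V)$ we compute a structure $\mathrm K$ and a formula $\varphi$ such that $(\mathrm{Traces}(\mathrm K),0)\models\varphi$ if and only if a recurring tiling exists.

**The structure.** The propositions are $a,b,c$ and $p_d$ for $d\in D$. The structure $\mathrm K$ has initial state $s$ and the following transitions, for all $d\in D$:
$$s\to s\to a_1\to a_2\to r_1\to r_2\to r_3\to r_1,\qquad a_2\to b_d,\qquad r_3\to b_d,\qquad b_d\to c_d\to c_{(d-1)\bmod k}.$$
The states $a_1,a_2$ have label $\{a\}$, the state $b_d$ has label $\{b,p_d\}$, and $c_d$ has label $\{c\}$ if $d\ne0$. All other labels are empty. The traces of $\mathrm K$ are therefore
$$t_{x,y,d}\;=\;\emptyset^{x+1}\,\{a\}\{a\}\,\emptyset^{3y}\,\{b,p_d\}\,\big(\{c\}^d\,\emptyset\,\{c\}^{k-1-d}\big)^\omega\qquad(x,y\in\mathbb N,\ d\in D),$$
together with $\emptyset^\omega$ and $\emptyset^{x+1}\{a\}\{a\}\emptyset^\omega$ for $x\in\mathbb N$. These additional traces never carry $b$ or any $p_d$.

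We read $t_{x,y,d}$ as "cell $(x,y)$ has tile $d$". This trace carries $a$ exactly at times $x+1$ and $x+2$. It carries $b$ and $p_d$ exactly at time
$$\tau(x,y):=x+3y+3 .$$
If traces of cells $(x,y)$ and $(x',y')$ carry $a$ at a common time, then $|x'-x|\le1$. Since $\tau(x',y')-\tau(x,y)=(x'-x)+3(y'-y)$, reduction modulo 3 shows that for such cells
$$\tau(x',y')-\tau(x,y)=0,\ 1,\ 3\quad\text{iff}\quad(x',y')=(x,y),\ (x+1,y),\ (x,y+1),\ \text{respectively.}\tag{1}$$

A *conflict* is a pair $t_{x,y,d},\,t_{x+1,y,e}$ with $(d,e)\notin H$, or a pair $t_{x,y,d},\,t_{x,y+1,e}$ with $(d,e)\notin V$.

**The formula.** Let $B:=\{(1,d,e)\mid(d,e)\notin H\}\cup\{(3,d,e)\mid(d,e)\notin V\}$. Define $\varphi:=\varphi_{\rm match}\lor(\varphi_{\rm gap}\land\varphi_{\rm rec})$, where
$$\begin{aligned}
\varphi_{\rm match}&:=\mathsf G\Big(a\hookrightarrow\mathsf G\bigwedge_{(m,d,e)\in B}\big((p_d\lor\mathsf X^mp_e)\hookrightarrow\mathsf Fb\big)\Big),\\
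\varphi_{\rm gap}&:=\mathsf G\big(a\hookrightarrow\mathsf G(b\hookrightarrow\mathsf Fc)\big),\\
\varphi_{\rm rec}&:=\mathsf X\big(a\hookrightarrow\mathsf{GF}(\neg p_0\land\mathsf X\neg p_0\land\mathsf X^2\neg p_0)\big).
\end{aligned}$$

**Claim.** *For every $S\subseteq\mathrm{Traces}(\mathrm K)$:*

- (i) *$(S,0)\models\varphi_{\rm match}$ iff $S$ contains no conflict.*
- (ii) *$(S,0)\models\varphi_{\rm gap}$ iff for every cell $(x,y)$ there is $d$ with $t_{x,y,d}\notin S$.*
- (iii) *$(S,0)\models\varphi_{\rm rec}$ iff $t_{0,y,0}\notin S$ for infinitely many $y$.*

In each case we unfold the formula with Lemma 1.

(i) For $i\le j$ and $(m,d,e)\in B$, let $S'$ consist of the traces of $S$ that carry $a$ at time $i$, and carry $p_d$ at time $j$ or $p_e$ at time $j+m$. The formula says that $(S',j)\models\mathsf Fb$ for all these choices. Each trace of $S'$ carries $b$ exactly once: at time $j$ in the first case, and at time $j+m$ in the second. So $\mathsf Fb$ fails exactly when both cases occur in $S'$. By (1), two such traces form a conflict. Conversely, a conflict in $S$ with first cell $(x,y)$ makes both cases occur for $i=x+2$ and $j=\tau(x,y)$.

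(ii) For $i\le j$, let $S'$ consist of the traces of $S$ that carry $a$ at time $i$ and $b$ at time $j$. The formula says that $(S',j)\models\mathsf Fc$ for all these choices. By (1), a non-empty $S'$ consists of all traces of $S$ that belong to one cell $(x,y)$. Every cell with a trace in $S$ arises in this way, for $i=x+1$ and $j=\tau(x,y)$. No trace of the cell carries $c$ at time $j$. At time $j+1+n$, all of them carry $c$ except the one with tile $n\bmod k$. So $\mathsf Fc$ holds exactly when some $t_{x,y,d}$ is missing from $S$.

(iii) Among the traces that carry $a$ at time 1, only the traces $t_{0,y,0}$ ever carry $p_0$, and they do so exactly at time $3y+3$. Each window $\{j,j+1,j+2\}$ with $j\ge1$ contains exactly one time of the form $3y+3$. The formula says that for infinitely many windows the corresponding trace $t_{0,y,0}$ is missing from $S$. This proves the claim.

**Correctness.** Let $f$ be a recurring tiling. Put $T_1:=\{t_{x,y,f(x,y)}\mid x,y\in\mathbb N\}$ and $T_2:=\mathrm{Traces}(\mathrm K)\setminus T_1$. By the claim, $T_1$ satisfies $\varphi_{\rm match}$ and $T_2$ satisfies $\varphi_{\rm gap}\land\varphi_{\rm rec}$.

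Conversely, let $T_1\cup T_2=\mathrm{Traces}(\mathrm K)$ be a split witnessing $\varphi$. By (ii), we can define $f(x,y)$ as the least $d$ with $t_{x,y,d}\notin T_2$. All traces $t_{x,y,f(x,y)}$ then lie in $T_1$, so $f$ is a tiling by (i). It is recurring by (iii). ∎

The two hardness theorems of [14] (Theorems 2 and 3 there) follow at once.

**Corollary 4.** *Model checking for TeamLTL$(\subseteq,⩔)$ is $\Sigma^1_1$-hard, and in particular $\Sigma^0_1$-hard. Model checking for TeamLTL$(\subseteq,⩔,\mathsf A)$ is $\Sigma^1_1$-hard, even for formulae with a single occurrence of $\mathsf A$.*

*Proof.* Both logics contain TeamLTL, and $\Sigma^0_1\subseteq\Sigma^1_1$. By downward closure, $\varphi$ is equivalent to $\mathsf A\varphi$. ∎

Satisfiability of TeamLTL is in PSPACE [7], so hardness of satisfiability does require an extension. As in [14], we use inclusion atoms to describe the structure inside the formula.

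**Corollary 5.** *Satisfiability for TeamLTL$(\subseteq)$, and hence for each of its extensions, is $\Sigma^1_1$-hard.*

*Proof.* Take $\mathrm K$ and $\varphi$ from Theorem 3, and add a fresh proposition $q_w$ to the label of each state $w$. This does not affect the claim. We work over the resulting finite set of propositions. Let $\delta_w$ be the conjunction of literals that specifies the label of $w$, and put
$$\begin{aligned}
\kappa&:=q_s\land\mathsf G\bigvee_{w\in W}\Big(\delta_w\land\mathsf X\bigvee_{(w,v)\in R}q_v\Big),\qquad
\rho:=\mathsf G\bigwedge_{(w,v)\in R}\big(q_w\subseteq(q_w\land\mathsf Xq_v)\big),\\
\chi&:=\kappa\land\rho\land\mathsf G\big(\neg q_{a_1}\lor(q_{a_1}\land\rho)\big).
\end{aligned}$$
The formula $\kappa$ says that the team is a subset of $\mathrm{Traces}(\mathrm K)$. The formula $\rho$ says that, whenever some trace of the team is in a state, each transition out of that state is taken by some trace of the team. Every finite path of $\mathrm K$ extends to an infinite one, so $\mathrm{Traces}(\mathrm K)$ satisfies $\chi$. Hence $\chi\land\varphi$ is satisfiable if a recurring tiling exists.

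Conversely, let a non-empty $T$ satisfy $\chi\land\varphi$. By $\rho$, for each $x$ some trace of $T$ is in $a_1$ at time $x+1$. By the last conjunct of $\chi$, the set of all such traces satisfies $\rho$ at time $x+1$. The state $b_d$ is reachable from $a_1$ in $3y+2$ steps, so one of these traces is in $b_d$ at time $\tau(x,y)$. That trace is $t_{x,y,d}$. Thus $T$ contains every $t_{x,y,d}$, and the last paragraph of the proof of Theorem 3 applies to $T$. ∎

## 4 The Left-flat Fragment

A formula is *flat* if it holds in $(T,i)$ exactly when it holds in $(\{t\},i)$ for all $t\in T$. A formula is *left-flat* if the left argument of every $\mathsf U$ and $\mathsf W$ in it is flat. Our reduction places non-flat formulae under $\mathsf G$. Some violation of left-flatness is unavoidable, since model checking for the left-flat fragment is decidable [14, Theorems 14 and 15].

We include a direct proof, which is independent of Section 3. The idea of guessing the synchronisation times by fresh propositions is that of [14]. We dispense with their propositions for tracking the current time of each subformula.

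For $\varphi$ in TeamLTL$(⩔,\mathsf A^1)$, let $\varphi^\flat$ be the LTL formula obtained by replacing $⩔$ with $\lor$ and deleting $\mathsf A^1$. The empty team satisfies every formula of this logic, and induction gives $(\{t\},i)\models\varphi$ iff $(t,i)\models\varphi^\flat$.

For left-flat $\varphi$, define an LTL formula $\varphi^\circ$ of linear size. The map $\circ$ fixes literals and commutes with $\land$, $\lor$ and $\mathsf X$. Its other clauses are
$$(\mathsf A^1\psi)^\circ:=\psi^\flat,\qquad(\psi\mathbin{⩔}\theta)^\circ:=(q\land\psi^\circ)\lor(\neg q\land\theta^\circ),\qquad(\psi\,\mathsf O\,\theta)^\circ:=(\neg q\land\psi^\flat)\,\mathsf O\,(q\land\theta^\circ),$$
where $\mathsf O\in\{\mathsf U,\mathsf W\}$ and each occurrence of an operator receives its own fresh $q$. Let $Q$ be the set of fresh propositions. For $\sigma\in(2^Q)^\omega$, let $t\cup\sigma$ denote the pointwise union.

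**Lemma 6.** *For left-flat $\varphi$, we have $(T,i)\models\varphi$ if and only if there is $\sigma\in(2^Q)^\omega$ such that $(t\cup\sigma,i)\models\varphi^\circ$ for all $t\in T$.*

*Proof.* We use induction on $\varphi$. Both sides hold if $T=\emptyset$, so assume $T\neq\emptyset$. The two arguments of a connective use disjoint fresh propositions, so their witnesses can be combined. This gives the case $\land$ and the forward direction for $\lor$. For the backward direction, split $T$ according to which translated disjunct $t\cup\sigma$ satisfies. Literals, $\mathsf X$ and $\mathsf A^1$ are immediate. For $⩔$, the value of $q$ in $\sigma[i]$ chooses the same side for all traces.

For $\psi\,\mathsf O\,\theta$, let $n\ge i$ be least with $q\in\sigma[n]$. The translation then says that every trace satisfies $\psi^\flat$ throughout $[i,n)$ and $\theta^\circ$ at time $n$. If there is no such $n$, it is false for $\mathsf U$, and for $\mathsf W$ it says that $\psi^\flat$ holds from $i$ onwards. By flatness of $\psi$ and the induction hypothesis for $\theta$, a suitable $\sigma$ exists exactly when $(T,i)\models\psi\,\mathsf O\,\theta$. ∎

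The right-hand side of Lemma 6 is the meaning of a HyperQPTL sentence with prefix $\exists\vec q\,\forall\pi$, so the lemma also gives the linear translation of [14].

**Theorem 7** ([14]). *Model checking for left-flat TeamLTL$(⩔,\mathsf A^1)$ is in EXPSPACE, and in PSPACE for a fixed formula.*

*Proof.* The LTL formula $\neg\varphi^\circ$ has an equivalent Büchi automaton of exponential size [13]. Take its product with $\mathrm K$ and project onto $Q$. The result accepts those $\sigma$ for which some $t\in\mathrm{Traces}(\mathrm K)$ has $(t\cup\sigma,0)\not\models\varphi^\circ$. By Lemma 6, $\varphi$ holds exactly when this automaton is not universal. Universality of Büchi automata is decidable in space polynomial in the size of the automaton [12]. ∎

## 5 Conclusion

The undecidability found in [14] is already present in plain TeamLTL. Disjunction can both guess a tiling and select the traces on which to check it, while the synchronous $\mathsf F$ performs the checks. Since HyperQPTL model checking is decidable [11], there is also no computable translation from TeamLTL to HyperQPTL.

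We have not determined the exact degree of TeamLTL model checking. Our formula nests $\mathsf G$ above non-flat formulae, and it would be interesting to know whether the problem is decidable when $\mathsf G$ is the only such operator and is never nested.
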